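\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\title{A short proof of radial symmetry for positive\\ K\"ahler--Einstein potentials on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof that every strictly plurisubharmonic solution of
$\det(u_{i\bar j})=\mu e^{-u}$ on the unit ball of $\C^n$, smooth on the
closed ball and zero on the sphere, is a radial Fubini--Study potential.
This was conjectured by Berman and Berndtsson and recently proved by Chen
and Ma and by Deng, Wang, Wang and Zhou. We differentiate the equation
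once and apply the divergence theorem once, with no boundary term, to
show that $e^{u/(n+1)}$ is a quadratic polynomial.
\end{abstract}

\section{Introduction}

This paper concerns potentials of positive K\"ahler--Einstein metrics on
the unit ball that vanish on the boundary sphere. Berman and Berndtsson
\cite[Conjecture~7.6]{BB} conjectured that all such potentials are radial.
Two proofs appeared in November 2026, one by Chen and Ma \cite{CM} and one
by Deng, Wang, Wang and Zhou \cite{DWWZ}. Our purpose is to give a much
shorter proof, which uses only calculus and the Cauchy--Schwarz inequality.

Throughout, $B=\{z\in\C^n:|z|<1\}$. Subscripts on functions denote
ordinary partial derivatives in the standard coordinates, so that
$h_i=\partial_ih=\partial h/\partial z_i$ and
$h_{\bar j}=\partial_{\bar j}h=\partial h/\partial\bar z_j$. No covariant
derivatives occur in the proof. Given $\mu>0$, the problem is
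\begin{equation}\label{eq:main}
 \det(u_{i\bar j})=\mu e^{-u}\quad\text{in }B,
 \qquad u=0\quad\text{on }\partial B.
\end{equation}
The unknown $u$ is real and strictly plurisubharmonic, that is,
$(u_{i\bar j})>0$ in $B$.

Let $dV$ be Lebesgue measure and $dV_0$ its normalization to a probability
measure on $B$. With $dd^c=(i/2\pi)\partial\bar\partial$ we have
$(dd^cu)^n=\det(u_{i\bar j})\,dV_0$. Prescribing the total mass in place
of $\mu$ leads to the mean field equation
\begin{equation}\label{eq:mean-field}
 (dd^c\varphi)^n
 =\frac{e^{-\gamma\varphi}\,dV_0}{\int_Be^{-\gamma\varphi}\,dV_0}
 \quad\text{in }B,
 \qquad \varphi=0\quad\text{on }\partial B,
\end{equation}
where $\gamma>0$. The conjecture was posed in this form.

For $n=1$ the symmetry is a case of the theorem of Gidas, Ni and Nirenberg
\cite{GNN}. Their reflections are not compatible with the complex Hessian
when $n\ge2$, and several partial results in those dimensions preceded
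\cite{CM,DWWZ}. Li \cite{Li} used a Pohozaev identity to exclude solutions
of \eqref{eq:mean-field} with $\gamma\ge n+1$. Guedj, Kolev and Yeganefar
\cite{GKY} obtained uniqueness in the circle-invariant class under a
convexity hypothesis, and Lu and Phung \cite{LP} obtained uniqueness for
small $\gamma$.

We prove the classification in the following form.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $\mu>0$. The strictly plurisubharmonic solutions
$u\in C^3(B)\cap C^2(\overline B)$ of \eqref{eq:main} are exactly the
radial functions
\begin{equation}\label{eq:radial}
 u(z)=(n+1)\log\frac{1+b|z|^2}{1+b},
 \qquad\text{where } b>0 \text{ and }
 \frac{(n+1)^nb^n}{(1+b)^{n+1}}=\mu.
\end{equation}
Their number is two, one or zero according as $\mu$ is less than, equal
to or greater than $n^n/(n+1)$.
\end{theorem}

This contains \cite[Theorem~1.1]{CM}, where $n\ge2$ and
$u\in C^\infty(\overline B)$. As in \cite{CM,DWWZ}, it settles existence
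and uniqueness for the mean field equation.

\begin{corollary}\label{cor:mean-field}
For $0<\gamma<n+1$, the only strictly plurisubharmonic solution of
\eqref{eq:mean-field} in $C^3(B)\cap C^2(\overline B)$ is
$$
 \varphi(z)=\frac{n+1}{\gamma}
 \log\left(1-\frac{\gamma}{n+1}\bigl(1-|z|^2\bigr)\right).
$$
For $\gamma\ge n+1$ there is no such solution.
\end{corollary}

Both \cite{CM} and \cite{DWWZ} go on to deduce the sharp Moser--Trudinger
inequality on the ball. In \cite[Section~3]{DWWZ} it is also shown that
bounded and finite-energy weak solutions are smooth on $\overline B$.
We neither use nor reprove these further results.

The two earlier proofs of symmetry rest on the same auxiliary function,
$$
 e^{-u/(n+1)}\left(1+\frac{|\partial u|_g^2}{n+1}\right),
 \qquad g=(u_{i\bar j}),
$$
which is subharmonic for $g$ by the Bochner formula. Both use a refinement
of this fact, the Pohozaev identity and tangential calculus on the sphere
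to show that the normal derivative of $u$ is constant, and then pass from
this to symmetry. In \cite{CM} the first step involves a boundary
computation of third derivatives of $u$ and a comparison with the radial
solution of smaller slope. The second uses a holomorphic gradient field
and an ordinary differential equation along rays. None of these
ingredients is needed here, and neither is the maximum principle. We work
with the \emph{Euclidean} holomorphic Hessian of
$$
 f=e^{u/(n+1)},
$$
in place of the covariant Hessian of $1/f$ that appears in \cite{CM}.

The general plan, to pair a divergence-free tensor with a vector field so
as to produce a square, is that of Obata \cite{Obata} in conformal
geometry; Escobar \cite{Escobar} adapted it to the ball. For $n=1$,
Lemma~\ref{lem:divergence} below is the classical fact that the Schwarzian
expression $u_{zz}+u_z^2/2$ is holomorphic for a solution of Liouville's
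equation. In that dimension, the integral identity behind
Proposition~\ref{prop:hessian} can also be read off from formulas of Cai
and Shouman \cite[Section~2]{CS}, who use the weight $1-|z|^2$ for a
nonlinear Neumann problem on the disc. What we add is a tensor and a
vector field that carry out this plan for \eqref{eq:main} in every
dimension.

The paper is arranged as follows. In Section~\ref{sec:divergence} we show
that $f_{ik}/f$, contracted with the cofactor matrix of $g$, is
divergence-free. In Section~\ref{sec:field} we pair this tensor with a
vector field that vanishes on the sphere, and obtain $f_{ik}=0$.
Section~\ref{sec:classification} deduces Theorem~\ref{thm:main} and
Corollary~\ref{cor:mean-field}.

\section{A divergence identity}\label{sec:divergence}

From now on, $u\in C^3(B)\cap C^2(\overline B)$ is a strictly
plurisubharmonic solution of \eqref{eq:main}, $g=(u_{i\bar j})$ and
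$f=e^{u/(n+1)}$. Define $g^{i\bar j}$ and $U^{i\bar j}$ in $B$ by
$$
 \sum_jg^{i\bar j}u_{k\bar j}=\delta_{ik},
 \qquad U^{i\bar j}=(\det g)\,g^{i\bar j}.
$$
The Hermitian matrix $(U^{i\bar j})$ is positive definite in $B$. Its
entries are the cofactors of $g$, so they extend continuously to
$\overline B$. We recall the standard identity
\begin{equation}\label{eq:cofactor}
 \sum_j\partial_{\bar j}U^{i\bar j}
 =(\det g)\sum_{j,p,q}
 \bigl(g^{i\bar j}g^{p\bar q}-g^{i\bar q}g^{p\bar j}\bigr)
 u_{p\bar q\bar j}=0,
\end{equation}
in which the sum vanishes because $u_{p\bar q\bar j}$ is symmetric in
$j$ and $q$.

\begin{lemma}\label{lem:divergence}
For $k=1,\dots,n$,
$$
 \sum_{i,j}\partial_{\bar j}\left(U^{i\bar j}\,\frac{f_{ik}}f\right)=0
 \quad\text{in }B.
$$
\end{lemma}

\begin{proof}
Applying $\partial_k$ to $\log\det g=\log\mu-u$ gives
$\sum_{i,j}g^{i\bar j}u_{ik\bar j}=-u_k$. By the definition of $f$,
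$$
 (n+1)\frac{f_{ik}}f=u_{ik}+\frac{u_iu_k}{n+1}.
$$
Hence
$$
 (n+1)\sum_{i,j}g^{i\bar j}\,\partial_{\bar j}\left(\frac{f_{ik}}f\right)
 =\sum_{i,j}g^{i\bar j}
 \left(u_{ik\bar j}+\frac{u_{i\bar j}u_k+u_iu_{k\bar j}}{n+1}\right)
 =-u_k+\frac{nu_k+u_k}{n+1}=0.
$$
Multiply by $\det g$ and use \eqref{eq:cofactor}.
\end{proof}

\section{The auxiliary vector field}\label{sec:field}

Define a vector field $X$ on $\overline B$ by
\begin{equation}\label{eq:X}
 X^k=f_{\bar k}+z_k\Bigl(f-1-\sum_l\bar z_lf_{\bar l}\Bigr),
 \qquad k=1,\dots,n.
\end{equation}
To motivate this choice, note that Theorem~\ref{thm:main} predicts that
$(f-1)/(1-|z|^2)$ is constant. The field $X$ is the $(1,0)$ gradient of
this quotient for the complex hyperbolic metric
$-i\partial\bar\partial\log(1-|z|^2)$. We need only the following two
properties.

\begin{lemma}\label{lem:X}
The field $X$ satisfies
\begin{enumerate}
\item[(1)] $X=0$ on $\partial B$;
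\item[(2)] $\partial_{\bar j}X^k
 =\overline{f_{jk}}-z_k\sum_l\overline{z_lf_{jl}}$ in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f=1$ on $\partial B$, at each $z\in\partial B$ we have
$df=\lambda\,d|z|^2$ for some real number $\lambda=\lambda(z)$. Thus
$f_{\bar k}=\lambda z_k$ and $X^k=\lambda z_k-\lambda|z|^2z_k=0$.
For (2), differentiate \eqref{eq:X}:
$$
 \partial_{\bar j}X^k=f_{\bar j\bar k}
 +z_k\Bigl(f_{\bar j}-f_{\bar j}-\sum_l\bar z_lf_{\bar j\bar l}\Bigr).
$$
This is the stated formula, because $f$ is real.
\end{proof}

\begin{proposition}\label{prop:hessian}
For all $i$ and $k$, we have $f_{ik}=0$ in $B$.
\end{proposition}

\begin{proof}
Set
$$
 W^j=\sum_{i,k}U^{i\bar j}\,\frac{f_{ik}}f\,X^k,
 \qquad D=\sum_j\partial_{\bar j}W^j.
$$
For a $(1,0)$-form $\alpha=\sum_i\alpha_i\,dz_i$ at a point of $B$, the
formula $\|\alpha\|^2=\sum_{i,j}U^{i\bar j}\alpha_i\overline{\alpha_j}$
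defines a norm. Write $\partial f_k=\sum_if_{ik}\,dz_i$.
Lemma~\ref{lem:divergence} and Lemma~\ref{lem:X}(2) give
$$
 fD=\sum_{i,j,k}U^{i\bar j}f_{ik}\,\partial_{\bar j}X^k
 =\sum_k\|\partial f_k\|^2-\Bigl\|\sum_kz_k\,\partial f_k\Bigr\|^2.
$$
By the triangle and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:positive}
 fD\ge\bigl(1-|z|^2\bigr)\sum_k\|\partial f_k\|^2\ge0
 \quad\text{in }B.
\end{equation}

On the other hand, each $W^j$ lies in $C^1(B)\cap C(\overline B)$ and
vanishes on $\partial B$ by Lemma~\ref{lem:X}(1). With $d\sigma$ denoting
surface measure, the divergence theorem gives
$$
 \int_{|z|<r}D\,dV=\frac1{2r}\int_{|z|=r}\sum_jz_jW^j\,d\sigma
 \longrightarrow0\qquad\text{as }r\uparrow1.
$$
As $D$ is continuous and nonnegative, it vanishes identically in $B$.
Now \eqref{eq:positive} shows that $\partial f_k=0$ for every $k$.
\end{proof}

\section{Classification and the mean field equation}
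\label{sec:classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:hessian} and conjugation,
$f_{ik}=f_{\bar i\bar k}=0$. A third derivative of $f$ has at least two
unbarred or at least two barred indices, so it vanishes. Therefore
$f=c+\ell+q$, where $c=f(0)>0$, $\ell$ is a real linear form and $q$ is a
real quadratic form. For $|\zeta|=1$, the equalities
$f(\zeta)=f(-\zeta)=1$ give $\ell(\zeta)=0$ and $q(\zeta)=1-c$. By
homogeneity,
$$
 f=c+(1-c)|z|^2=\frac{1+b|z|^2}{1+b},\qquad b=\frac{1-c}c.
$$
Since $u_{i\bar j}(0)=(n+1)b\,\delta_{ij}$ is positive definite, $b>0$.

Now let $b>0$ be arbitrary. The function
$u=(n+1)\log\bigl((1+b|z|^2)/(1+b)\bigr)$ is smooth on $\overline B$,
vanishes on $\partial B$, and has the positive definite complex Hessian
$$
 u_{i\bar j}=\frac{(n+1)b}{1+b|z|^2}
 \left(\delta_{ij}-\frac{b\,\bar z_iz_j}{1+b|z|^2}\right).
$$
Its determinant is
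\begin{equation}\label{eq:det}
 \det(u_{i\bar j})=\frac{(n+1)^nb^n}{(1+b|z|^2)^{n+1}}=m(b)\,e^{-u},
 \qquad m(b)=\frac{(n+1)^nb^n}{(1+b)^{n+1}}.
\end{equation}
So this function solves \eqref{eq:main} precisely when $m(b)=\mu$, which
proves \eqref{eq:radial}. Different values of $b$ give different
functions. Finally, $m'(b)/m(b)=(n-b)/(b(1+b))$. Thus $m$ increases
strictly from $0$ to $m(n)=n^n/(n+1)$ on $(0,n]$ and decreases strictly
to $0$ on $[n,\infty)$. This gives the number of solutions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mean-field}]
A function $\varphi$ solves \eqref{eq:mean-field} if and only if
$u=\gamma\varphi$ solves \eqref{eq:main} for some $\mu>0$ and
$\int_B\det(u_{i\bar j})\,dV_0=\gamma^n$. By \eqref{eq:det} and the
substitution $s=|z|^2$, the solution with parameter $b$ has
$$
 \int_B\det(u_{i\bar j})\,dV_0
 =(n+1)^nb^n\int_0^1\frac{ns^{n-1}\,ds}{(1+bs)^{n+1}}
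 =\left(\frac{(n+1)b}{1+b}\right)^n.
$$
By Theorem~\ref{thm:main}, the solutions of \eqref{eq:mean-field}
therefore correspond to the numbers $b>0$ with $b/(1+b)=\gamma/(n+1)$.
There is one such number if $\gamma<n+1$ and none otherwise. Inserting it
in \eqref{eq:radial} gives the stated formula.
\end{proof}

We end by noting that the argument allows other boundary values. Let $h$
be a real polynomial with $h_{ik}=0$ for all $i,k$, and replace the
boundary condition in \eqref{eq:main} by $e^{u/(n+1)}=h$ on $\partial B$.
Lemma~\ref{lem:divergence} does not involve the boundary condition, and
Lemma~\ref{lem:X} holds as stated if $X$ is formed from $f-h+1$ in place
of $f$. Hence $f_{ik}=0$ again. Then $f-h$ is a polynomial of degree at
most two that vanishes on the sphere, so $e^{u/(n+1)}=h+t(|z|^2-1)$ for a
real constant $t$.

\end{document}
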